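\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.25cm]{geometry}
\usepackage[colorlinks=true,urlcolor=black,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\norm}{\mathrm{N}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title{Exponential sums of logarithmic length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{short exponential sums, geometric progressions modulo a prime, incomplete Kloosterman sums, Dedekind zeta functions}
\subjclass[2020]{11L07, 11K45, 11L05, 11R42}

\begin{abstract}
For almost all pairs consisting of a prime $p$ and a residue $g$ modulo $p$, we prove that the estimate
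\[
\sum_{0\le j<H}\exp\left(\frac{2\pi i\,bg^j}{p}\right)\ll \frac{H}{\log(H/\log p)}
\]
holds simultaneously for every $b\not\equiv0 \pmod p$ and every $H$ with $2\log p\le H\le p$. Thus all of these sums cancel as soon as $H/\log p\to\infty$, and for no $g$ does this happen earlier. This establishes, for almost all $(p,g)$, the qualitative form of a conjecture of Ambainis and Nahimovs. We deduce that a typical multiplicative congruential generator is equidistributed on every stretch of that length, and that $O(\log p)$ consecutive powers of a typical residue generate an expanding circulant graph. We also find the same threshold for incomplete Kloosterman sums over intervals in arbitrary position. The proofs use the zero-free half-plane for Dedekind zeta functions recently obtained by Cureton and Thorner and by Liu.
\end{abstract}

\maketitle

\section{INTRODUCTION}

The distribution of the powers of an integer modulo a prime governs the digits of periodic fractions and the quality of congruential pseudorandom numbers. Let $p$ be a prime, and put $e_p(y)=\exp(2\pi iy/p)$. For $g,b\in\FF_p^{*}$, consider the sum
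\[
S_H(g,b;p)=\sum_{0\le j<H}e_p(bg^j).
\]
Replacing $b$ by $bg^t$ moves the range of summation by $t$, so an estimate that is uniform in $b$ controls every stretch of $H$ consecutive terms. The basic problem is to find how large $H$ must be for such an estimate to be non-trivial. In 1972, Korobov \cite{Kor} obtained the following bound.

\begin{thm}[\bf Korobov]
If the multiplicative order of $g$ is at least $H$, then $S_H(g,b;p)\ll\sqrt p\log p$ for all $b\in\FF_p^*$.
\end{thm}

Sums of much smaller length became accessible through the sum-product phenomenon. The method of Bourgain, Glibichuk, and Konyagin gives the next result (see \cite{BGK} and \cite{Bou}).

\begin{thm}[\bf Bourgain--Glibichuk--Konyagin]
For every $\epsilon>0$ there is $\eta>0$ with the following property. If $p$ is large, $H\ge p^{\epsilon}$, and the order of $g$ is at least $H$, then $|S_H(g,b;p)|\le Hp^{-\eta}$ for all $b\in\FF_p^*$.
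\end{thm}

One expects the true threshold to be far lower. In a random sequence of $p$ terms, the longest stretch with a given bias has length of order $\log p$, by the law of Erd\H{o}s and R\'enyi \cite{ER}. Likewise, if $y_0,\dots,y_{H-1}$ are independent random residues, then with high probability $\sum_je_p(by_j)\ll\sqrt{H\log p}$ for every $b\ne0$ (compare \cite{AR}). In their work on quantum automata, Ambainis and Nahimovs \cite{AN} conjectured, on numerical evidence, that the cosine sums formed with consecutive powers of a primitive root obey the same bound as those formed with random residues. Qualitatively, this predicts cancellation for every $b$ as soon as $H/\log p\to\infty$.

The estimates available at such lengths are of a weaker kind. Konyagin \cite{Kon} showed that, if the order of $g$ is not too small, the terms $e_p(bg^j)$ cannot all be very close to $1$ over a stretch somewhat longer than $\log p$. Breuillard and Varj\'u \cite{BV1}, \cite{BV2} combined this with the prime ideal theorem. Under the Generalized Riemann Hypothesis (GRH) for Dedekind zeta functions, they determined, for almost all $p$ and almost all $g$, the time at which the random sum $\sum_{j<H}\pm g^j$ equidistributes in $\FF_p$. These results control products such as $\prod_j\cos(2\pi bg^j/p)$, and they do not give $S_H=o(H)$. We know of no earlier result, even under GRH and for almost all $(p,g)$, that gives $S_H=o(H)$ for every $b$ when $H$ is a power of $\log p$.

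In this paper we reach the predicted threshold for almost all $(p,g)$. We use the following recent extension to number fields of the quasi-Riemann hypothesis proved in \cite{OAI}. It is \cite[Theorem 1.1]{CT} with $\delta=1/32$, and the main theorem of \cite{Liu} allows $\delta=1/8$.

\begin{thm}[\bf Cureton--Thorner, Liu]\label{QRH}
There is an absolute constant $\delta\in(0,\frac12]$ such that, for every number field $E$, the Dedekind zeta function $\zeta_E(s)$ has no zero in the half-plane $\Re(s)>1-\delta$.
\end{thm}

For $P\ge16$, let
\[
\mathcal F(P)=\{(p,y);\ p\text{ prime},\ P<p\le 2P,\ y\in\FF_p^*\},
\]
so that $\#\mathcal F(P)\asymp P^2/\log P$. Our main result is as follows.

\begin{thm}\label{mainthm}
There is an absolute constant $C$ such that, for all pairs $(p,g)\in\mathcal F(P)$ outside a proportion $O\left((\log\log P)^3/\log P\right)$, we have
\begin{equation}\label{mainbound}
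\max_{b\in\FF_p^*}|S_H(g,b;p)|\le\frac{CH}{\log(H/\log p)}\qquad\text{for all integers $H$ with }\ 2\log p\le H\le p.
\end{equation}
\end{thm}

We say that $g$ is \emph{regular} modulo $p$ if \eqref{mainbound} holds. Our first application concerns the generator $x_{j+1}\equiv gx_j\pmod p$. With a regular multiplier, it has no bad seed and no long bad stretch.

\begin{cor}\label{cor1}
For all primes $p$ in a set of relative density one, all but at most $p/\sqrt{\log p}$ elements of $\FF_p^*$ are regular. In particular, almost all primitive roots modulo these primes are regular. If $g$ is regular, $b\in\FF_p^*$, and $16\log p\le H\le p$, then the discrepancy of the points $bg^j/p\bmod 1$, $0\le j<H$, is
\[
\ll\frac{\log\log(H/\log p)}{\log(H/\log p)}.
\]
\end{cor}

The second application shows that, in the Alon--Roichman theorem \cite{AR} for $\ZZ/p\ZZ$, the independent random generators can be replaced by the powers of a single one.

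\begin{cor}\label{cor2}
For every $\epsilon>0$ there is $A>0$ with the following property. Let $p$ be large, let $g$ be regular modulo $p$, and put $H=\lceil A\log p\rceil$. Then every non-trivial normalized eigenvalue of the Cayley graph of $\ZZ/p\ZZ$ with generators $\pm1,\pm g,\dots,\pm g^{H-1}$ has absolute value at most $\epsilon$.
\end{cor}

Our method also applies to the incomplete Kloosterman sums
\[
K_H(a,b;p)=\sum_{\substack{0\le j<H\\ a+j\not\equiv0\ (\mathrm{mod}\ p)}}e_p\left(\frac{b}{a+j}\right).
\]
For intervals that start at the origin, Bourgain and Garaev \cite{BG} obtained cancellation when $\log H\ge(\log p)^{2/3+\epsilon}$. For intervals in arbitrary position, arguments based on Weil's bound give cancellation when $H/\sqrt p\to\infty$ (see \cite{FKMRRS}). For almost all $(p,b)$ we can treat every position at logarithmic length.

\begin{thm}\label{thm2}
There is an absolute constant $C$ such that, for all pairs $(p,b)\in\mathcal F(P)$ outside a proportion $O\left((\log\log P)^3/\log P\right)$, we have
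\[
\max_{a\in\FF_p}|K_H(a,b;p)|\le\frac{CH}{\log(H/\log p)}\qquad\text{for all integers $H$ with }\ 2\log p\le H\le p.
\]
\end{thm}

\begin{remarks}\quad
\begin{enumerate}[label=(\alph*)]
\item The threshold $H/\log p\to\infty$ is best possible in both theorems. We show in Proposition \ref{sharp} that, if $H\le A\log p$, then the two maxima are $\gg_A H$ for every $g$ and for every $b$, respectively.

\item We do not prove the full conjecture of Ambainis and Nahimovs. It predicts the saving $(H/\log p)^{-1/2}$, whereas ours is logarithmic in $H/\log p$. Moreover, our argument says nothing about any prescribed pair $(p,g)$.

\item Theorem \ref{QRH} is our only non-classical input, and its sources are at present preprints. It enters only in Lemma \ref{PIT}, and any value of $\delta$ suffices. In particular, our results also follow from GRH for Dedekind zeta functions without any appeal to \cite{CT} or \cite{Liu}.
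\end{enumerate}
\end{remarks}

We now describe the method, treating the two theorems together. Fix an integer $H\ge2$. For $0\le j<H$ and a prime $p>H$, we set
\[
f_j(x)=\begin{cases}x^j&\text{(Case 1),}\\ 1/(x+j)&\text{(Case 2),}\end{cases}
\qquad
X_p=\begin{cases}\FF_p&\text{(Case 1),}\\ \FF_p\setminus\{0,-1,\dots,-(H-1)\}&\text{(Case 2),}\end{cases}
\]
and
\[
u_p(x,b)=\Big|\frac1H\sum_{0\le j<H}e_p(bf_j(x))\Big|^2\qquad(x\in X_p,\ b\in\FF_p).
\]
The random model for $u_p$ is $U=|(Z_0+\dots+Z_{H-1})/H|^2$, where the $Z_j$ are independent and uniformly distributed on the unit circle. For a polynomial $\Phi\in\RR[u]$, let $\|\Phi\|$ be the sum of the absolute values of its coefficients, and put
\[
N_\Phi(p)=\frac1p\sum_{x\in X_p}\sum_{b\in\FF_p}\Phi(u_p(x,b)),\qquad \mu(\Phi)=\mathbb E\,\Phi(U).
\]
We fix a smooth function $W$ with $0\le W\le1$ that is supported in $[\frac12,3]$ and equals $1$ on $[1,2]$. Averages over primes are taken in the form
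\[
\langle h\rangle_P=\frac{\sum_ph(p)W(p/P)\log p}{\sum_pW(p/P)\log p}.
\]

A single biased sum remains biased under small shifts, and so it produces many biased pairs $(x,b)$. It is therefore enough to show that the number of biased pairs is not much larger than $p$. The usual approach takes $\Phi(u)=u^k$ with $H^k$ about $p$, and it bounds the number of roots of a congruence by the degree. This leaves room for more than $p\epsilon^{-2k}$ pairs with bias $\epsilon$, which is too many unless $\log H\gg\sqrt{\log p}$. We use instead test polynomials that are bounded by $1$.

\begin{lem}\label{test}
For integers $L\ge2$ and $k\ge1$, there is a real polynomial $G_{L,k}$ of degree at most $2kL$, with $\|G_{L,k}\|\le7^{2kL}$, such that
\begin{align}
0\le G_{L,k}(u)&\le\min\left\{1,(4L^2u)^k\right\}&&\text{for }0\le u\le1,\label{Gupper}\\
G_{L,k}(u)&\ge1-(3/4)^k&&\text{for }4/L^2\le u\le 1.\label{Glower}
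\end{align}
\end{lem}

These polynomials have large coefficients of both signs, so upper bounds for the moments no longer suffice. The following proposition gives an asymptotic formula whose main term does not depend on the size of the primes.

\begin{prop}\label{mainprop1}
In each of the two cases there is a linear functional $\sigma_H$ on $\RR[u]$ with the following properties.

(i) If $P\ge H^{10/\delta}$ and $\deg\Phi\le H/2$, then
\[
\langle N_\Phi\rangle_P=\sigma_H(\Phi)+O\left(P|\mu(\Phi)|+\|\Phi\|P^{-\delta/2}\right).
\]

(ii) For every integer $k\ge1$, we have $\sigma_H(u^k)\ll_k(\log H)^3$.
\end{prop}

The functional $\sigma_H$ counts irreducible factors of certain integer polynomials. The idea of carrying information from small primes to large primes through such a count is due to Breuillard and Varj\'u \cite{BV1}, \cite{BV2}. We cannot evaluate $\sigma_H(\Phi)$ directly when $\Phi$ has large degree. Instead we pass repeatedly from primes of size $P$ to primes of size $\sqrt P$, using a monotone sequence of test polynomials, so that the successive steps cost only a summable additive error. Once $P$ is a fixed power of $H$, a moment of bounded order is enough. The outcome is the following estimate.

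\begin{prop}\label{mainprop2}
Put $c=\delta/512$ and $\kappa=\lceil20/\delta\rceil$. Let $P\ge H^{10/\delta}$, and let $L$ be an integer with $2\le L\le c\log(H/\log P)$. Then the quantity
\[
R(p)=\frac1p\,\#\left\{(x,b)\in X_p\times\FF_p;\ u_p(x,b)\ge4/L^2\right\}
\]
satisfies $\langle R\rangle_P\ll L^{2\kappa}(\log H)^3$.
\end{prop}

The construction in Lemma \ref{test} combines two standard devices, the Fej\'er kernel and amplification by majority vote. The use of bounded test polynomials in place of pure moments, in order to count outlying eigenvalues, is also a feature of the polynomial method of Chen, Garza-Vargas, Tropp, and van Handel \cite{CGTV} in random matrix theory.
\medskip\par

Section 2 contains the proof of Lemma \ref{test}, the deduction of our theorems from Proposition \ref{mainprop2}, and the proof that the threshold is sharp. In Section 3 we collect the facts that we need on polynomial congruences. Propositions \ref{mainprop1} and \ref{mainprop2} are proved in Sections 4 and 5, respectively.
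\bigskip\par

\noindent{\bf Notation.} The letter $p$ always denotes a prime, and $\delta$ is the constant in Theorem \ref{QRH}. Implied constants may depend on $\delta$ and $W$, and any further dependence is indicated by a subscript. The norm $\|\cdot\|$ is used for all polynomials in one variable; it is submultiplicative. For a non-zero $Q\in\ZZ[x]$, we write $\rho_Q(p)$ for the number of $x\in\FF_p$ with $Q(x)=0$, and $r(Q)$ for the number of distinct monic irreducible factors of $Q$ in $\QQ[x]$. The discriminant of a number field $E$ is $\Delta_E$, and $\norm\fp$ is the norm of a prime ideal $\fp$. Finally, $\widetilde W(s)=\int_0^\infty W(t)t^{s-1}\,dt$.

\section{THE RANDOM MODEL AND PROOFS OF THEOREMS \ref{mainthm} AND \ref{thm2}}

Let $\Phi\in\RR[u]$. For $z_0,\dots,z_{H-1}$ on the unit circle, we have a finite Fourier expansion
\begin{equation}\label{fourier}
\Phi\Big(\Big|\frac1H\sum_{0\le j<H}z_j\Big|^2\Big)=\sum_{m\in\ZZ^H}\widehat\Phi(m)\,z_0^{m_0}\cdots z_{H-1}^{m_{H-1}},
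\end{equation}
and $\widehat\Phi(0)=\mu(\Phi)$. For $\Phi(u)=u^k$ the coefficients have a probabilistic meaning. Let $j_1,\dots,j_{2k}$ be independent and uniformly distributed in $\{0,\dots,H-1\}$, and let $\mathbf e_0,\dots,\mathbf e_{H-1}$ be the standard basis of $\ZZ^H$. Then $\widehat\Phi(m)$ is the probability that the random vector
\begin{equation}\label{randomm}
\mathbf m=\mathbf e_{j_1}+\dots+\mathbf e_{j_k}-\mathbf e_{j_{k+1}}-\dots-\mathbf e_{j_{2k}}
\end{equation}
equals $m$.

\begin{lem}\label{model}
(i) We have $\sum_m|\widehat\Phi(m)|\le\|\Phi\|$, and $\widehat\Phi(m)=0$ unless $\sum_j|m_j|\le2\deg\Phi$.

(ii) For $k\ge1$, we have
\[
\left(\frac{k}{e(H+k)}\right)^k\le\mu(u^k)\le\left(\frac kH\right)^k.
\]
\end{lem}

\begin{proof}
(i) For monomials this is clear from \eqref{randomm}, and the general case follows by linearity.

(ii) The number $\mu(u^k)$ is the probability that $(j_1,\dots,j_k)$ and $(j_{k+1},\dots,j_{2k})$ give the same multiset. This is at most $k!/H^k$. By the Cauchy--Schwarz inequality, it is at least the reciprocal of the number of multisets, and that number is $\binom{H+k-1}{k}\le(e(H+k)/k)^k$.
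\end{proof}

We next construct the test polynomials.

\begin{proof}[Proof of Lemma \ref{test}]
Let $T_n$ be the Chebyshev polynomial defined by $T_n(\cos t)=\cos nt$, and put
\[
F(u)=\frac1{L^2}\sum_{r,s=1}^LT_{|r-s|}(1-2u),\qquad q(u)=1-F(u).
\]
If $u=\sin^2t$, then $1-2u=\cos2t$, and so
\[
F(u)=\frac1{L^2}\Big|\sum_{r=1}^Le^{2irt}\Big|^2=\left(\frac{\sin Lt}{L\sin t}\right)^2.
\]
Hence $0\le q\le1$ on $[0,1]$, and $q(u)\ge3/4$ for $4/L^2\le u\le1$. Since $|\sin nt|\le|n||\sin t|$ for integers $n$, we also have
\[
q(u)=\frac2{L^2}\sum_{r,s=1}^L\sin^2((r-s)t)\le\frac{2u}{L^2}\sum_{r,s=1}^L(r-s)^2=\frac{L^2-1}{3}\,u\le L^2u.
\]
The recurrence $T_{n+1}(y)=2yT_n(y)-T_{n-1}(y)$ gives $\|T_n(1-2u)\|\le7^n$. Thus $\|F\|\le7^{L-1}$ and $\|q\|+\|F\|\le7^L$.

Now define
\[
G_{L,k}=\sum_{i=k}^{2k}\binom{2k}{i}q^i(1-q)^{2k-i}.
\]
Its degree is at most $2kL$, and $\|G_{L,k}\|\le(\|q\|+\|F\|)^{2k}\le7^{2kL}$. On $[0,1]$ it lies between $0$ and $1$, and it is at most $4^kq^k$. This proves \eqref{Gupper}. Where $q\ge3/4$, we have
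\[
1-G_{L,k}=\sum_{i<k}\binom{2k}{i}q^i(1-q)^{2k-i}\le4^kq^k(1-q)^k\le(3/4)^k,
\]
which proves \eqref{Glower}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{mainthm} and \ref{thm2}]
We may assume that $P$ is large. With $c$ as in Proposition \ref{mainprop2}, put
\[
H_i=\lceil2^i\log P\rceil,\qquad L_i=\lfloor ci\log2\rfloor\qquad(i_0\le i\le I).
\]
Here $i_0$ is the least index with $L_{i_0}\ge2$, and $I$ is the largest index with $H_I\le P^{\delta/10}$. Thus $i_0\ll1$ and $I\asymp\log P$. Proposition \ref{mainprop2} applies with $(H,L)=(H_i,L_i)$. Writing $R_i$ for the corresponding function $R$, we obtain
\begin{equation}\label{Ri}
\sum_{P<p\le2P}pR_i(p)\ll\frac{P^2}{\log P}L_i^{2\kappa}(\log H_i)^3.
\end{equation}

In (Case 1), we first discard the pairs $(p,g)$ for which $g$ has order at most $H_I$. There are at most $H_I^2\le P^{1/10}$ such $g$ for each $p$, which is negligible. Call a remaining pair \emph{$i$-bad} if $|S_{H_i}(g,b;p)|\ge4H_i/L_i$ for some $b\ne0$. Since
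\[
|S_{H_i}(g,bg^t;p)-S_{H_i}(g,b;p)|\le2t,
\]
we then have $u_p(g,bg^t)\ge4/L_i^2$ for all integers $0\le t\le H_i/L_i$. The residues $bg^t$ are distinct, because the order of $g$ exceeds $H_i$.

In (Case 2), we identify $X_p$ with the set of integers $1\le a\le p-H_i$. Call $(p,b)$ \emph{$i$-bad} if $|K_{H_i}(a,b;p)|\ge4H_i/L_i$ for some $a\in X_p$. In the same way, $u_p(a+t,b)\ge4/L_i^2$ whenever $|t|\le H_i/L_i$ and $a+t\in X_p$. As $p>4H_i$, the last condition holds either for all such $t\ge0$ or for all such $t\le0$.

In both cases, each $i$-bad pair accounts for at least $H_i/L_i$ of the pairs counted by $pR_i(p)$, and different $i$-bad pairs account for disjoint sets. By \eqref{Ri}, the number of pairs in $\mathcal F(P)$ that are $i$-bad for some $i$ is
\[
\ll\frac{P^2}{\log P}\sum_{i=i_0}^{I}\frac{i^{2\kappa+1}(i+\log\log P)^3}{2^i\log P}\ll\frac{(\log\log P)^3}{\log P}\,\#\mathcal F(P).
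\]

It remains to prove the stated bounds for the other pairs. Let $2\log p\le H\le p$, and put
\[
\lambda=\frac H{\log p},\qquad i=\min\left\{I,\left\lfloor\frac{\log\lambda}{2\log2}\right\rfloor\right\}.
\]
If $i<i_0$, then $\lambda\ll1$ and the trivial bound suffices. Otherwise $L_i\gg\log\lambda$, because $\log\lambda\le\log p\ll I$. Moreover, $H_i\ll H/\sqrt\lambda$. In (Case 2), the removal of a possible multiple of $p$ leaves at most two intervals of summation. We cut each interval into blocks of length $H_i$ and one shorter remainder. The sum over a full block is of the form $S_{H_i}(g,b';p)$ with $b'\neq0$, or $K_{H_i}(a',b;p)$ with $a'\in X_p$. Since the pair is not $i$-bad, the whole sum has absolute value at most
\[
\frac{4H}{L_i}+2H_i\ll\frac H{\log\lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor1} and \ref{cor2}]
By Theorem \ref{mainthm}, the number of primes $P<p\le2P$ with more than $p/\sqrt{\log p}$ irregular residues is $\ll P(\log\log P)^3/(\log P)^{3/2}$. These primes therefore have relative density zero. The assertion about primitive roots follows from $\varphi(p-1)\gg p/\log\log p$. For the discrepancy, we apply the Erd\H{o}s--Tur\'an inequality with the frequencies $1\le h\le\log(H/\log p)$. None of these is divisible by $p$, so \eqref{mainbound} applies to each $S_H(g,hb;p)$ and gives the stated bound.

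The non-trivial normalized eigenvalues in Corollary \ref{cor2} are the numbers $\Re(S_H(g,b;p))/H$ with $b\ne0$. Hence we may take $A=\max\{2,e^{C/\epsilon}\}$.
\end{proof}

We close this section with the standard moment argument showing that the threshold cannot be lowered.

\begin{prop}\label{sharp}
For every $A\ge1$ there is $\epsilon>0$ such that the following holds for all large $p$ and all $2\le H\le A\log p$. For every $g\in\FF_p^*$ there is $b\in\FF_p^*$ with $|S_H(g,b;p)|\ge\epsilon H$, and for every $b\in\FF_p^*$ there is $a\in\FF_p$ with $|K_H(a,b;p)|\ge\epsilon H$.
\end{prop}

\begin{proof}
Choose $\eta=\eta(A)>0$ so small that $\theta=e^{-1}(1+2A/\eta)^{-1}$ satisfies $\eta\log(1/\theta)\le1/4$, and put $k=\lfloor\eta\log p\rfloor$. For large $p$ we have $H/k\le2A/\eta$, so Lemma \ref{model} gives
\[
\mu(u^k)\ge\theta^k\ge p^{-1/4}.
\]
For $\Phi=u^k$ the coefficients in \eqref{fourier} are non-negative. In (Case 1), orthogonality therefore gives $p^{-1}\sum_{b\in\FF_p}u_p(g,b)^k\ge\mu(u^k)$, and the term $b=0$ contributes only $1/p$.

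In (Case 2), let $b\neq0$, and let $m\ne0$ occur in \eqref{fourier}. Since $|m_j|\le k<p$, the function $b\sum_jm_j/(x+j)$ is non-constant over $\FF_p$ and has at most $H$ poles, all simple. Weil's bound (see \cite[Theorem 2]{MM}) shows that its exponential sum over $X_p$ is $O(H\sqrt p)$. Hence
\[
\frac1p\sum_{x\in X_p}u_p(x,b)^k=\mu(u^k)+O\left(Hp^{-1/2}\right).
\]
In both cases some term of the required kind satisfies $u_p^k\ge\theta^k/2$, and we may take $\epsilon=\sqrt{\theta/2}$.
\end{proof}

\section{PRELIMINARIES ON POLYNOMIAL CONGRUENCES}

\subsection{The prime ideal theorem}
We need a smoothed prime ideal theorem that is uniform in the degree and in the discriminant.

\begin{lem}\label{PIT}
Let $E$ be a number field of degree $n$. For $P\ge2$, we have
\[
\sum_{\norm\fp\text{ prime}}W\left(\frac{\norm\fp}P\right)\log\norm\fp=\widetilde W(1)P+O\left(P^{1-\delta}(n+\log|\Delta_E|)\right).
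\]
\end{lem}

\begin{proof}
By Mellin inversion,
\[
\sum_{\fp}\sum_{\nu\ge1}W\left(\frac{\norm\fp^\nu}{P}\right)\log\norm\fp=-\frac1{2\pi i}\int_{(2)}\frac{\zeta_E'}{\zeta_E}(s)\widetilde W(s)P^s\,ds.
\]
The function $\widetilde W$ is entire and decays rapidly in vertical strips. We move the line of integration to $\Re(s)=-1/2$, where the functional equation gives $\zeta_E'/\zeta_E(s)\ll\log|\Delta_E|+n\log(|s|+2)$. The order of $\zeta_E$ at $s=0$ is less than $n$. Thus the right-hand side equals
\[
\widetilde W(1)P-\sum_{\varrho}\widetilde W(\varrho)P^{\varrho}+O(n+\log|\Delta_E|),
\]
where $\varrho$ runs over the non-trivial zeros. The number of these with $|\Im(\varrho)-t|\le1$ is $\ll\log|\Delta_E|+n\log(|t|+2)$, with an absolute implied constant (see \cite[Lemma 5.4]{LO}). By Theorem \ref{QRH}, the sum over $\varrho$ is therefore $O(P^{1-\delta}(n+\log|\Delta_E|))$.

If $\norm\fp^\nu\le3P$ is not prime, then $\fp$ lies above a prime $p\le\sqrt{3P}$. We have $\sum_{\fp\mid p}\log\norm\fp\le n\log p$, and each $\fp$ has $O(1)$ powers with norm in $[P/2,3P]$. These terms contribute $O(n\sqrt P)$, which is admissible since $\delta\le1/2$.
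\end{proof}

\subsection{The mean number of roots}
The next lemma is a uniform version of Kronecker's theorem that the mean of $\rho_Q(p)$ is $r(Q)$. A version under GRH is used in \cite{BV1}.

\begin{lem}\label{roots}
Let $n\ge1$ and $M,P\ge2$. Suppose that $Q\in\ZZ[x]$ has degree at most $n$, that $\|Q\|\le M$, and that no prime $p\ge P/2$ divides all the coefficients of $Q$. Then
\[
\langle\rho_Q\rangle_P=r(Q)+O\left(n^3(\log M)P^{-\delta}\right).
\]
\end{lem}

\begin{proof}
This is trivial for constant $Q$. Otherwise, let $d$ be the degree and $a$ the leading coefficient of $Q$. Let $h_1,\dots,h_r\in\ZZ[x]$, with $r=r(Q)$, be the distinct monic irreducible factors of the monic polynomial $a^{d-1}Q(x/a)$. Put $h=h_1\cdots h_r$ and $E_i=\QQ[x]/(h_i)$. For $p\nmid a$, we have $\rho_Q(p)=\rho_h(p)$.

Every complex root $\alpha$ of $Q$ satisfies $|a\alpha|\le M$. This is clear if $|\alpha|\le1$, and otherwise it follows from $|a||\alpha|^d\le M|\alpha|^{d-1}$. Hence the absolute value $\Delta$ of the discriminant of $h$ satisfies $1\le\Delta\le(2M)^{n^2}$. Moreover, $\prod_i\Delta_{E_i}$ divides $\Delta$.

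If $p\nmid a\Delta$, then by Dedekind's factorization theorem $\rho_Q(p)$ is the total number of prime ideals of norm $p$ in the fields $E_1,\dots,E_r$. For the other primes $p\ge P/2$, both of these numbers are at most $n$, and $\sum_{p\mid a\Delta}\log p\ll n^2\log M$. Applying Lemma \ref{PIT} to each $E_i$ and to $\QQ$, we get
\[
\sum_p(\rho_Q(p)-r)W(p/P)\log p\ll n^3(\log M)P^{1-\delta}.
\]
The lemma follows, since $\sum_pW(p/P)\log p\gg P$.
\end{proof}

\subsection{Mahler measure}
The Mahler measure of $Q=a\prod_i(x-\alpha_i)$ is $\mathcal M(Q)=|a|\prod_i\max\{1,|\alpha_i|\}$. It is multiplicative, and $1\le\mathcal M(Q)\le\|Q\|$ for every non-zero $Q\in\ZZ[x]$. We use the following weak form of the main theorem of \cite{Dob}.

\begin{lem}[\bf Dobrowolski]\label{dob}
Let $h\in\ZZ[x]$ be irreducible of degree $n\ge1$. If neither $h$ nor $-h$ is equal to $x$ or to a cyclotomic polynomial, then $\log\mathcal M(h)\gg(\log3n)^{-3}$.
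\end{lem}

\section{PROOF OF PROPOSITION \ref{mainprop1}}

Let $D(x)=1$ in (Case 1) and $D(x)=\prod_{0\le j<H}(x+j)$ in (Case 2). For a non-zero $m\in\ZZ^H$, we put
\[
Q_m(x)=D(x)\sum_{0\le j<H}m_jf_j(x)\in\ZZ[x],\qquad r_m=r(DQ_m)-r(D).
\]
The functions $f_j$ are linearly independent over $\QQ$, and also over $\FF_p$ when $p>H$. In particular $Q_m\ne0$, and $r_m$ is the number of monic irreducible factors of $Q_m$ that do not divide $D$. We define
\begin{equation}\label{sigma}
\sigma_H(\Phi)=\sum_{m\ne0}\widehat\Phi(m)\,r_m.
\end{equation}

\subsection{Proof of part (i)}
The primes in the average satisfy $P/2\le p\le3P$, so they exceed $H$. We insert $z_j=e_p(bf_j(x))$ in \eqref{fourier} and sum over $b$. By orthogonality,
\begin{equation}\label{expand}
N_\Phi(p)=\mu(\Phi)\,\#X_p+\sum_{m\ne0}\widehat\Phi(m)\,\#\{x\in X_p;\ Q_m(x)=0\}.
\end{equation}
The first term is $O(P|\mu(\Phi)|)$. Since $X_p$ is the complement of the set of roots of $D$, we have
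\[
\#\{x\in X_p;\ Q_m(x)=0\}=\rho_{DQ_m}(p)-\rho_D(p).
\]

Suppose that $m\ne0$ and $\widehat\Phi(m)\ne0$. By Lemma \ref{model}, $\sum_j|m_j|\le H$. Hence $m$ is non-zero modulo every prime $p>H$, and so is $DQ_m$. Furthermore,
\[
\deg(DQ_m)\le2H,\qquad\|DQ_m\|\le H(H!)^2.
\]
Applying Lemma \ref{roots} to $DQ_m$ and to $D$, and using $H^5\le P^{\delta/2}$, we find that
\[
\langle\rho_{DQ_m}-\rho_D\rangle_P=r_m+O\left(H^5P^{-\delta}\right)=r_m+O\left(P^{-\delta/2}\right).
\]
We now average \eqref{expand} over $p$. Since $\sum_m|\widehat\Phi(m)|\le\|\Phi\|$, this gives part (i). \qed

\subsection{Proof of part (ii)}
By \eqref{sigma}, $\sigma_H(u^k)$ is the expectation of $r_{\mathbf m}$, where $\mathbf m$ is the random vector \eqref{randomm} and we set $r_0=0$.

In (Case 2), if $\mathbf m\ne0$, then $\sum_j\mathbf m_j/(x+j)$ is a non-zero rational function that vanishes at infinity and has at most $2k$ poles, all simple. It has fewer than $2k$ complex zeros, and so $r_{\mathbf m}<2k$.

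In (Case 1), if $\mathbf m\neq0$, then $Q_{\mathbf m}$ has degree less than $H$ and $\mathcal M(Q_{\mathbf m})\le2k$. By Lemma \ref{dob}, it has $O_k((\log H)^3)$ irreducible factors that are not cyclotomic. To count the cyclotomic factors, let $\zeta$ be a root of unity of order $d$ with $\varphi(d)<H$, so that $d\ll H\log H$. Once $j_2,\dots,j_{2k}$ are fixed, the equation $\sum_j\mathbf m_j\zeta^j=0$ determines $j_1$ modulo $d$. Its probability is therefore at most $1/d+1/H$. Summing over $d$, we see that the expected number of distinct cyclotomic factors is $O(\log H)$. This proves part (ii). \qed

\section{PROOF OF PROPOSITION \ref{mainprop2}}

\begin{proof}
Put $\lambda=H/\log P$. The hypotheses give $1<\lambda\le H$ and $L\le c\log\lambda$. Choose the integer $J\ge0$ for which $P_0=P^{1/2^J}$ satisfies
\[
H^{10/\delta}\le P_0<H^{20/\delta}.
\]
For $0\le j\le J$, we set
\[
P_j=P_0^{2^j},\qquad k_j=2^j\left\lfloor\frac{\delta\log P_0}{64L}\right\rfloor,
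\]
so that $P_J=P$. The number inside the floor is at least $10\log H/(64L)\ge10/(64c)=80/\delta$. It follows that $k_0\ge40/\delta\ge\max\{80,\kappa\}$, and that
\begin{equation}\label{kj}
\frac{\delta\log P_j}{128}\le k_jL\le\frac{\delta\log P_j}{64}.
\end{equation}

Using the polynomials of Lemma \ref{test}, we define
\[
\Phi_j=\prod_{i=0}^jG_{L,k_i}.
\]
By \eqref{Gupper}, we have
\begin{equation}\label{monotone}
0\le\Phi_J\le\dots\le\Phi_1\le\Phi_0\le1\qquad\text{on }[0,1].
\end{equation}
For $4/L^2\le u\le1$, inequality \eqref{Glower} gives $\Phi_J(u)\ge1-\sum_i(3/4)^{k_i}\ge1/2$. Hence
\begin{equation}\label{majorant}
R(p)\le2N_{\Phi_J}(p).
\end{equation}

We next estimate the quantities that appear in Proposition \ref{mainprop1}. Since $k_0+\dots+k_j\le2k_j$, Lemma \ref{test} and \eqref{kj} yield
\begin{equation}\label{size}
\deg\Phi_j\le4k_jL\le\frac{\delta\log P}{16}\le\frac H2,\qquad\|\Phi_j\|\le7^{4k_jL}\le P_j^{\delta/8}.
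\end{equation}
Moreover,
\[
\frac{4L^2k_j}{H}\le\frac L\lambda\le\frac{\log\lambda}{\lambda}\le\lambda^{-1/2}.
\]
As $\Phi_j\le G_{L,k_j}$ on $[0,1]$, we deduce from \eqref{Gupper}, Lemma \ref{model}, and \eqref{kj} that
\begin{equation}\label{mean}
0\le\mu(\Phi_j)\le\left(\frac{4L^2k_j}H\right)^{k_j}\le\exp\left(-\frac{k_jL}{2c}\right)\le P_j^{-2}.
\end{equation}

Let $1\le j\le J$. We apply part (i) of Proposition \ref{mainprop1} to the same polynomial $\Phi_j$ at the two scales $P_j$ and $P_{j-1}=P_j^{1/2}$. The main term $\sigma_H(\Phi_j)$ is the same in both. By \eqref{size} and \eqref{mean}, both error terms are $O(P_j^{-\delta/8})$. Together with \eqref{monotone}, this gives
\[
\langle N_{\Phi_j}\rangle_{P_j}=\langle N_{\Phi_j}\rangle_{P_{j-1}}+O\left(P_j^{-\delta/8}\right)\le\langle N_{\Phi_{j-1}}\rangle_{P_{j-1}}+O\left(P_j^{-\delta/8}\right).
\]
Summing over $j$, we obtain
\begin{equation}\label{descent}
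\langle N_{\Phi_J}\rangle_P\le\langle N_{\Phi_0}\rangle_{P_0}+O(1).
\end{equation}

It remains to treat the smallest scale. Since $k_0\ge\kappa$, inequality \eqref{Gupper} implies that $\Phi_0(u)\le(4L^2u)^\kappa$ on $[0,1]$. We also have $\kappa\le k_0\le H/2$ and $P_0\le H^\kappa$. Applying both parts of Proposition \ref{mainprop1} to $u^\kappa$, and using Lemma \ref{model}, we get
\[
\langle N_{\Phi_0}\rangle_{P_0}\le(4L^2)^\kappa\langle N_{u^\kappa}\rangle_{P_0}\ll L^{2\kappa}\left((\log H)^3+P_0\left(\frac\kappa H\right)^\kappa+1\right)\ll L^{2\kappa}(\log H)^3.
\]
The proposition follows from this estimate, \eqref{majorant}, and \eqref{descent}.
\end{proof}

\end{document}
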